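\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fl}{fill}
\DeclareMathOperator{\tp}{tp}
\newcommand{\FOdp}{\textsf{FO+dp}}
\newcommand{\M}{\mathfrak M}

\title{Irrelevant Vertices and the Square Root Phenomenon:\\
A Subexponential Meta-Theorem on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many deletion problems on planar graphs can be solved in time $2^{\widetilde O(\sqrt k)}\cdot n^{O(1)}$, but each known method explains this for a restricted family only. We prove it for a whole logic. For every sentence $\varphi$ of first-order logic with disjoint-paths predicates, a minimum-weight set of at most $k$ vertices whose removal from a planar graph leaves a model of $\varphi$ can be found in randomized time $2^{O(\sqrt k\log^7k)}\cdot n^{O(1)}$. Quantifiers may alternate arbitrarily, the property need not be hereditary, and no kernel is used.

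The proof needs only two properties of the atomic predicates: they are definable in counting monadic second-order logic, and they ignore anything that is separated from their arguments by many nested cycles. Thus, on planar graphs, the irrelevant vertex rule is enough to put a square root into the exponent. The general statement also covers cycle hitting problems over any fixed finite group.
\end{abstract}

\section{Introduction}

Planarity seldom makes an NP-hard problem polynomial, but it often lowers the exponent of the running time from the solution size $k$ to roughly $\sqrt k$. This is known as the \emph{square root phenomenon}. We would like to know which problems show it, and why.

There are several partial answers. Bidimensionality \cite{DFHT} applies when a large grid already decides the instance. Pattern covering and its successors \cite{FLMPPS,Ned,MPP} apply when a solution can be verified by looking at a small neighborhood of it. Hitting a fixed family of subgraphs takes time $2^{O(k^c)}\cdot n^{O(1)}$ for some $c<1$ \cite{LPSXZ}. Cut and cycle hitting problems fall outside these methods, since deleting a vertex has effects far away.

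Marx, Misra, Neuen and Tale \cite{MMNT} pointed to the lack of a general explanation and supplied one for such problems. They gave $n^{O(\sqrt k)}$ time algorithms when the goal is a permutation constraint on the connected or 2-connected components of the remaining graph. These become subexponential FPT algorithms whenever a suitable kernel exists. Related results were obtained independently in \cite{BLLSX}, and the framework was later extended to $H$-minor-free graphs \cite{RCD}. All three papers contract long connected sets that avoid the solution. Contraction preserves components, and 2-connected components can be recovered with some effort, but it destroys the information about higher connectivity and disjoint paths.

For plain fixed-parameter tractability we do have a general explanation. The logic \FOdp{} \cite{SSV} extends first-order logic by predicates $\mathrm{dp}_\ell(x_1,y_1,\dots,x_\ell,y_\ell)$, which say that there are pairwise vertex-disjoint paths from $x_i$ to $y_i$. Its model checking problem is FPT on classes that exclude a minor \cite{GSTdp} or a topological minor \cite{SSSTV}. Hence deleting $k$ vertices to satisfy a fixed sentence is FPT on these classes, but the dependence on $k$ is inherited from the dependence on the length of the formula. Even for the special case of hitting topological minors in planar graphs, the best published dependence on $k$ that we know of is $2^{O(k)}$ \cite{GSTtm}.

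Our main result is that the whole logic shows the square root phenomenon.

\begin{theorem}\label{thm:intro}
Let $\varphi$ be a sentence of \FOdp{} over vertex-colored graphs. Given a planar graph $G$ with vertex weights and an integer $k$, a minimum-weight set $Z$ with $|Z|\le k$ and $G-Z\models\varphi$ can be found, if one exists, in randomized time $2^{O(\sqrt k\log^7k)}\cdot n^{O(1)}$.
\end{theorem}

Besides being definable in counting monadic second-order logic (CMSO), the predicates $\mathrm{dp}_\ell$ have one property that we use. A part of the graph that is cut off from the terminals by enough nested cycles can be deleted without changing the answer. We call predicates with these two properties \emph{shielded}, and we prove Theorem~\ref{thm:intro} for first-order logic over arbitrary shielded predicates (Theorem~\ref{thm:main}). Such predicates may refer to the embedding, which gives access to parities and group labels.

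\begin{corollary}\label{cor:intro}
On planar graphs, the running time of Theorem~\ref{thm:intro} suffices for deleting at most $k$ vertices to achieve any fixed Boolean combination of the following goals. The numbers $c,\ell$, the patterns, the class and the group are fixed.
\begin{enumerate}
\item The graph is $c$-connected, or every red vertex has $c$ paths to blue vertices that are disjoint apart from their start.
\item The graph has elimination distance at most $\ell$ to an \FOdp-definable class.
\item The graph has no subdivision of a given pattern with prescribed colors on the branch vertices. For example, no cycle passes through $\ell$ terminals.
\item No non-null cycle of a group-labeled graph passes through a terminal. For example, no odd cycle does.
\end{enumerate}
\end{corollary}

The last example is \textsc{Subset Odd Cycle Transversal}, for which \cite{MMNT} left a subexponential FPT algorithm open. The first item shows what is qualitatively new: we can require that paths \emph{survive}, under any nesting of quantifiers.

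The constants in our bounds, including the degree of the polynomial, depend on $\varphi$. In particular, we do not cover those results of \cite{MMNT} where the domain or the size bounds are part of the input. We leave open whether the theorem can be derandomized or extended to $H$-minor-free graphs.

\subsection{Technical overview}

\paragraph{Signatures.} We perform dynamic programming over discs bounded by cycles of a triangulation of $G$. For each disc we summarize a partial solution by a \emph{signature} of $\widetilde O(\sqrt k)$ bits, such that partial solutions with equal signatures are interchangeable. The bounding cycle may be long. All we know is that only $\widetilde O(\sqrt k)$ of its vertices are close to the solution.

\paragraph{Slitting.} Consider an arc of the cycle that is far from the solution, and suppose that no variable is ever placed near it. By the irrelevant vertex rule, read backwards, we may \emph{add} edges near the arc. We draw constantly many new cycles tightly around it. These cycles make their interior irrelevant, so we erase it. Now only constantly many edges cross this part of the boundary, whatever its length. This operation takes the place of contraction.

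\paragraph{Clearing.} Variables can of course be placed near the arc. As in \cite{GSTdp}, we shrink the ranges of the quantifiers, but here we must do so along an arc of unbounded length without knowing the solution. We show that two distant spots of the same local type can be exchanged by a homeomorphism without changing the truth of the formula. This is a locality theorem in the spirit of Gaifman \cite{Gai}, derived from the irrelevant vertex rule alone. It follows that constantly many spots per arc suffice for the quantifiers, and we move the arc around them. After slitting, the disc has a boundary of size $t=\widetilde O(\sqrt k)$. Irrelevant vertices and protrusions then give a signature of $O(t\log t)$ bits, as they do for minors in \cite{BST}.

\paragraph{Distance.} Ordinary distance is the wrong measure of closeness, because a formula can link a vertex to a small cut that encloses it, however far away the cut is. We use a metric in which everything behind a short cycle is close together, similar to that of Robertson and Seymour \cite{RS11}. To find cycles with few vertices close to the solution in this metric, we split off the discs behind short cycles and apply the pattern-sparse tree decompositions of Marx, Pilipczuk and Pilipczuk \cite{MPP} to the rest.

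\subsection{Organization}
Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:problems} states the general theorem and derives the results above. Section~\ref{sec:structure} proves the locality statements, Section~\ref{sec:sig} constructs the signatures, and Section~\ref{sec:alg} gives the algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Plane Graphs}
Graphs are finite and simple, and vertices may carry colors from a fixed finite set. Plane graphs are drawn on the oriented sphere. Discs are closed, curves are tame, and drawings that we are free to choose are in general position. We assume $k\ge2$.

For the purposes of CMSO, a plane graph $\Gamma$ is the structure $\M(\Gamma)$ whose elements are the vertices and the darts (ordered pairs of adjacent vertices). Its relations are the colors, the tail of a dart, the reverse of a dart, and the clockwise successor among the darts with the same tail.

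A \emph{$w$-shield} is a sequence of $w$ disjoint cycles bounding discs $D_1\subset\dots\subset D_w$. Its \emph{core} is the interior of $D_1$, and its \emph{hull} is $D_w$.

\begin{theorem}[\cite{RS7}; see {\cite[Theorem 1]{Maz}}]\label{thm:redundant}
For every $\ell$ there is a $w$ with the following property. If the hull of a $w$-shield contains no terminal of an instance of \textsc{Disjoint Paths} with $\ell$ pairs, then deleting a vertex of the core does not change the answer. The two terminals of a pair may coincide.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{MPP}}, for planar graphs]\label{thm:mpp}
For every fixed $d\ge 1$ there is a randomized polynomial-time algorithm that, given a planar graph $Q$ and $k\ge2$, outputs an induced subgraph $Q'$ and a tree decomposition of $Q'$ of width $O(k\log k)$ such that the following holds for every $Y\subseteq V(Q)$ with $|Y|\le k$. With probability at least $\bigl(k^{O(\sqrt k\log k)}|V(Q)|^{O(1)}\bigr)^{-1}$, the set of vertices at distance at most $d$ from $Y$ is contained in $V(Q')$ and meets every bag in $O(\sqrt k\log^6k)$ vertices.
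\end{theorem}

We also use the excluded grid theorem \cite{RST}. For fixed $h$, we can find in polynomial time either a tree decomposition of bounded width or a wall with $h$ rows and $h$ columns. Passing to a subwall, we may assume that the wall is drawn in the usual way in a disc bounded by its perimeter.

\subsection{Signatures for Bounded Treewidth}
A \emph{disc graph} $X$ is a plane graph drawn in a disc that meets the boundary only in vertices. These are its \emph{ports}, numbered clockwise. A \emph{context} $Y$ is a graph drawn in the complementary disc with the same ports, and $X\oplus Y$ is their union, where the ports are colored as in $X$. A \emph{signature} for a sentence $\psi$ is a function on disc graphs such that, whenever $X$ and $X'$ have equal values, they have equally many ports and $X\oplus Y\models\psi\iff X'\oplus Y\models\psi$ for every context $Y$. Values of free variables are treated as colors.

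\begin{lemma}\label{lem:tw}
Fix a CMSO sentence $\psi$ and a bound $\kappa$, and let $t\ge 2$. Disc graphs of treewidth at most $\kappa$ with at most $t$ ports have a polynomial-time computable signature for $\psi$ of $O(t\log t)$ bits.
\end{lemma}
\begin{proof}
In $\M(X)$, cut the cyclic order of the darts at each port where the boundary of the disc passes. Call the ports, and the first and last dart at each port, \emph{sources}. Then $\M(X\oplus Y)$ arises by gluing to this structure, along the sources, a structure that depends only on $Y$ and on which ports are isolated in $X$.

The Gaifman graph of our structure has bounded treewidth. Indeed, it is planar, and contracting disjoint stars in it yields $X$. In the central part of a huge wall, no star could meet two rows or two columns whose indices differ by three or more. So every third row and column would give a bramble of large order in $X$.

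Compute a rooted binary tree decomposition of bounded width. Mark the root and one node for each source, and close the marked set under lowest common ancestors. There are $O(t)$ marked nodes. Removing them leaves $O(t)$ subtrees, each adjacent to at most two marked nodes. Let $B$ be the union of the marked bags. We record the structure induced on $B$, which has $O(t)$ tuples, and the positions of the sources. For each subtree we record the bounded tuple in $B$ to which it attaches and the CMSO type of its substructure, for the quantifier rank and moduli of $\psi$. This takes $O(t\log t)$ bits. The types are computable in polynomial time, and replacing a substructure by one of the same type preserves $\psi$ \cite{CE}.
\end{proof}

\section{Deletion Problems with Shielded Predicates}\label{sec:problems}

\subsection{Problem Definitions}

\begin{definition}
A predicate $P(\bar x)$ on vertex tuples of plane graphs is \emph{shielded} if it is CMSO-definable and there is a $w$ such that the following holds. Whenever the hull of a $w$-shield contains no entry of $\bar x$, deleting all vertices and edges that meet the core does not change the truth value of $P(\bar x)$.
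\end{definition}

Equality, adjacency and colors are shielded, and so is every Boolean combination of shielded predicates. Let $\varphi$ be a first-order sentence whose atomic predicates are shielded.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Planar $\varphi$-Deletion}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A colored plane graph $G$, integer vertex weights, a set of deletable vertices, and $k$.\\
\textbf{Task:} Find a minimum-weight set $Z$ of at most $k$ deletable vertices with $G-Z\models\varphi$, or report that there is none.
\end{minipage}}

\begin{theorem}\label{thm:main}
\textsc{Planar $\varphi$-Deletion} can be solved in time $2^{O(\sqrt k\log^7k)}\cdot n^{O(1)}$ by a randomized algorithm with error probability at most $2^{-n}$. Any set it returns satisfies the constraints.
\end{theorem}

\subsection{Reductions}

\paragraph{Disjoint paths.} The predicate $\mathrm{dp}_\ell$ is CMSO-definable. By Theorem~\ref{thm:redundant}, the vertices in the core can be deleted one by one, and an edge in the core can be deleted by subdividing it first. Hence $\mathrm{dp}_\ell$ is shielded, and Theorem~\ref{thm:intro} follows.

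Pairs with $x_i=y_i$ express that paths avoid given vertices. Quantifying over neighbors of the ends expresses internally disjoint paths. This gives items 1 and 3 of Corollary~\ref{cor:intro}. It also lets us relativize a sentence to a component that remains after removing named vertices, which gives item 2 by induction on $\ell$.

Other modifications reduce to vertex deletion. For edge deletion, subdivide every edge by a vertex of a new color and make only these vertices deletable. To select a set of $k$ vertices that $\varphi$ can refer to, attach a deletable pendant vertex to each vertex, and call a vertex selected if it has lost its pendant. In both cases the quantifiers are relativized to the original vertices and the atomic formulas are rewritten in the obvious way.

\paragraph{Group labels.} Fix a finite group. Subdivide an edge labeled $g$ by two undeletable vertices with colors $(g,\mathrm{tail})$ and $(g,\mathrm{head})$. In any colored graph, a step from the first color to the second counts as $g$, the opposite step as $g^{-1}$, and any other step as the identity. Let $\mathrm{nn}(x,y)$ say that $xy$ is an edge of a non-null cycle all of whose edges lie on the facial walk through the dart $(x,y)$. This is CMSO-definable. It is shielded with $w=1$, because a facial walk that starts outside a disc bounded by a cycle never enters its interior.

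If all facial cycles of a 2-connected plane graph are null, then all its cycles are, by induction on the number of enclosed faces. Moreover, each facial cycle of a block lies on a single facial walk of the whole graph. So a block has a non-null cycle if and only if $\mathrm{nn}(x,y)$ holds for one of its edges. A terminal $z$ lies on a non-null cycle if and only if one of its blocks has such a cycle \cite[Section 3.2]{MMNT}. Finally, $z$ lies in the block of an edge $xy$ of a cycle if and only if, for all $u\ne z$, it is connected to $\{x,y\}\setminus\{u\}$ after deleting $u$. This proves item 4.

\section{Structural Analysis}\label{sec:structure}

From now on $\varphi$ is fixed, and all constants depend only on $\varphi$. We test $Z=V(G)$ separately and assume $k<n$. All graphs $G-Z$ are then nonempty, so we may write
\[\varphi=\mathsf Q_1x_1\dots\mathsf Q_rx_r\,P(x_1,\dots,x_r),\]
where $r\ge1$ and $P$ is shielded with some constant $w$. Let $\varphi_i(x_1,\dots,x_i)$ be $\varphi$ without its first $i$ quantifiers.

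An \emph{annotated} graph comes with vertex sets $A_1,\dots,A_r$, and $x_i$ ranges over $A_i$ only. The predicate $P$ ignores these sets. A vertex is \emph{annotated} if it lies in some $A_i$. Initially $A_i=V(G)$, and vertices that we add are neither colored nor annotated.

\subsection{Redrawing}
A point of the sphere is \emph{deep} for $(\Gamma,\bar x)$ if it lies in the core of a $w$-shield of $\Gamma$ whose hull avoids $\bar x$. The deep points form an open set containing no entry of $\bar x$. \emph{Any} change inside such a core preserves $P(\bar x)$, since the two graphs become equal when the core is emptied. In particular, we may subdivide edges at deep points, and we do so tacitly to keep graphs simple. To \emph{superimpose} two drawings is to take their union and turn the crossings into vertices.

\begin{lemma}\label{lem:redraw}
Let $\Lambda$ be a plane graph all of whose points are deep for $(\Gamma,\bar x)$.
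\begin{enumerate}
\item Superimposing $\Lambda$ on $\Gamma$ preserves $P(\bar x)$.
\item Let $\Sigma$ be a compact region all of whose points are deep for $(\Lambda,\bar x)$. Then we may afterwards erase $\Gamma$ inside $\Sigma$, so that only $\Lambda$ remains there, and $P(\bar x)$ is again preserved. Edges of $\Gamma$ that enter $\Sigma$ now end in new vertices on its boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
By compactness, $\Lambda$ can be cut into finitely many pieces, each inside the core of a shield of $\Gamma$ whose hull avoids $\bar x$. Add them one at a time. The shields of $\Gamma$ persist as subdivided cycles, so each step preserves $P(\bar x)$. For the second part, erase $\Gamma\cap\Sigma$ in small pieces and suppress the former crossings, now using the shields of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:atomic}
Fix $m$. Disc graphs with $m$ ports, in which some of the variables $x_1,\dots,x_r$ have values, have a polynomial-time computable signature $\sigma$ for $P$ with constantly many values.
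\end{lemma}
\begin{proof}
Suppose the disc graph has a sufficiently large wall. The outside of the disc lies in one face of the wall. Hence some subwall contains a $(w+1)$-shield whose hull lies in the interior of the disc and avoids the variables. Deleting an edge of its innermost cycle preserves $P$ in every context. Repeat this until the treewidth is bounded, and apply Lemma~\ref{lem:tw}.
\end{proof}

The same reduction evaluates $P$, and hence $\varphi$, on any plane graph in polynomial time.

\subsection{A Metric That Sees Short Cycles}
A \emph{frame} of a plane graph $G$ is a simple triangulation $T\supseteq G$ obtained as follows. Put a new vertex in each face, join it to every vertex on the boundary of that face, and add edges until all faces are triangles. Vertices on a common face of $G$ have distance at most $2$ in $T$. A \emph{triangle} means a closed face of $T$. An annotated plane graph $\Gamma$ \emph{agrees with $G$ around} $X\subseteq V(T)$ if the two coincide, including colors and annotations, on all triangles with a vertex in $X$.

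Fix a nonempty connected set $R\subseteq V(T)$, the \emph{root}. For a connected set $X$ disjoint from $R$, let $\fl(X)$ be the complement of the component of $T-X$ that contains $R$. We use the following facts.
\begin{itemize}
\item[(F1)] Both $\fl(X)$ and its complement are connected, and every edge leaving $\fl(X)$ starts in $X$.
\item[(F2)] If $Y\subseteq\fl(X)$, then $\fl(Y)\subseteq\fl(X)$.
\item[(F3)] If $X$ and $Y$ are disjoint, then their fills are nested or disjoint.
\end{itemize}
The first two are immediate. For (F3), if the fills are not nested, then by (F2) each of $X,Y$ avoids the fill of the other. So the connected set $\fl(X)$ avoids $Y$ and lies in the component of $T-Y$ that contains $R$.

By (F1) and planar duality, some simple closed curve crosses exactly the edges leaving $\fl(X)$, once each. It bounds the \emph{disc of} $\fl(X)$, which contains precisely the vertices of $\fl(X)$.

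Let $B(m,b)$ be the set of vertices at distance at most $b$ from $m$ in $T$. If $b\ge1$ and $B(m,b)\cap R=\emptyset$, then $K(m,b)=\fl(B(m,b))$ is a \emph{blob of cost $b$}. Each edge of $T$ is also a blob, of cost $1$. For $x\ne y$, let $\delta(x,y)$ be the least total cost of a chain of blobs, consecutive ones intersecting, whose first member contains $x$ and whose last contains $y$. With $\delta(x,x)=0$, this is a metric, and it is computable in polynomial time. Vertices outside $T$ are at infinite distance from all vertices of $T$.

We write $N(X,\rho)=\{y:\delta(X,y)\le\rho\}$ and $F(u,\rho)=\fl(N(u,\rho))$. The set $N(X,\rho)$ is connected if $X$ is. By (F1), all neighbors of $F(u,\rho)$ lie in $F(u,\rho+1)$. A connected set covered by $m$ balls $N(\cdot,b)$ has $\delta$-diameter at most $m(2b+1)$.

\begin{lemma}\label{lem:ball}
If $\rho\ge1$ and $\delta(u,R)>4\rho$, then $F(u,\rho)$ has $\delta$-diameter at most $3\rho$.
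\end{lemma}
\begin{proof}
Consider a chain of cost at most $\rho$ starting at $u$. Replace each edge $xy$ in it by $K(x,1)$. We merge the blobs from left to right without increasing the total cost. Let $K(m,a)\ni u$ meet $K(m',b)$. If $B(m,a)$ and $B(m',b)$ are disjoint, then one blob contains the other by (F3). Otherwise some $m''$ has $\dist(m,m'')\le b$ and $\dist(m'',m')\le a$. The ball $B(m'',a+b)$ contains both balls. It lies in $N(u,2\rho)$ and therefore avoids $R$, so $K(m'',a+b)$ is a blob containing both blobs.

Thus $N(u,\rho)$ is covered by the blobs $K(m,a)\ni u$ with $a\le\rho$. Let $K(m^*,a^*)$ be inclusionwise maximal among them. By (F3), each of the others is contained in it or has $B(m,a)\subseteq B(m^*,3\rho)$. The ball $B(m^*,3\rho)$ lies in $N(u,4\rho)$ and avoids $R$. So $F(u,\rho)\subseteq K(m^*,3\rho)$ by (F2).
\end{proof}

Put $\omega=6w+9$.

\begin{lemma}\label{lem:shield}
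If $\delta(u,R)>2\omega$, then $G$ has a $(w+1)$-shield whose core contains all triangles at $u$ and whose hull contains no vertex of $T$ outside $N(u,\omega)$.
\end{lemma}
\begin{proof}
For $j=1,3,\dots,2w+1$, let $G_j$ be the subgraph of $G$ induced by its vertices in $F(u,j+2)\setminus F(u,j)$. Fix $u'\in R$, and suppose that a curve from $u$ to $u'$ avoids $G_j$. Every edge of $G$ that it crosses has an end outside $G_j$. List these ends and the vertices of $G$ on the curve in order, starting with $u$ and ending with $u'$. Consecutive entries have distance at most $2$ in $T$, and each entry lies in $F(u,j)$ or outside $F(u,j+2)$. This is impossible, as these two sets have distance at least $3$.

So a cycle of $G_j$ separates $u$ from $u'$. By (F1), it has all of $F(u,j)$ on one side and the whole complement of $F(u,j+2)$ on the other. These $w+1$ cycles form the shield. The vertices in its hull lie in $F(u,2w+3)$, which is contained in $N(u,\omega)$ by Lemma~\ref{lem:ball}.
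\end{proof}

\begin{lemma}\label{lem:detour}
Let $U,S\subseteq V(T)$ and $a\ge1$ with $\delta(S,R)>4a$. Suppose that each component of $T[U]$ meeting $S$ has $\delta$-diameter at most $a$. Then the maximal fills of these components are disjoint and nonadjacent, so their discs are disjoint, and each fill has $\delta$-diameter at most $3a$. Every vertex that is outside such a fill and adjacent to it lies in $N(S,a+1)\setminus U$.
\end{lemma}
\begin{proof}
Such a component lies in $N(u,a)$ for some $u\in S$, so Lemma~\ref{lem:ball} and (F2) bound the diameter of its fill. The other statements follow from (F1) and (F3), since distinct components are nonadjacent.
\end{proof}

\subsection{Exchanging Distant Vertices}
Put
\[a_0=2r(2\omega+1),\qquad \mu=4a_0,\qquad \Theta=2^{r+1}\mu,\qquad L=10\Theta .\]
Let $G$ be annotated, and let $v$ be a vertex with $\delta(v,R)>L$. The \emph{$v$-level} of a vertex $x$ is the least $j\le\Theta$ with $x\in F(v,j)$, and it is $\infty$ if there is no such $j$.

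We first give the discs around $v$ a standard boundary. Let $\Lambda_0$ be a square grid of mesh $1/(100w)$ in the complex plane, in general position with respect to the circles below. For $\mu\le\theta\le\Theta-\mu$, let $O(v,\theta)$ be the disc of $F(v,\theta)$. Fix an orientation-preserving homeomorphism from the unit disc onto $O(v,\theta)$, its \emph{chart}. We choose it so that the annulus $\frac12\le|z|\le1$ becomes a thin collar that contains no vertex, is crossed radially by the edges, and lies in the triangles met by the boundary.

In the coordinates of the chart, keep $G$ on $|z|\le\frac34$ and superimpose the part of $\Lambda_0$ in the annulus. This gives a disc graph $X(v,\theta)$ of polynomial size. Its ports are the points where $\Lambda_0$ crosses the unit circle, so their number is a constant independent of $v$ and $\theta$.

Let $\bar x$ be a tuple of length $j\le r$ whose entries are vertices of $G$ in $F(v,\Theta)$ or a symbol $\bot$, which stands for a variable placed elsewhere. We define its \emph{type} $\tp_v(\bar x)$.
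\begin{itemize}
\item If $j=r$, the type records which entries are $\bot$ and the $v$-levels of the others. For every $\theta\in[\mu,\Theta-\mu]$ that is at least all these levels, it also records $\sigma(X(v,\theta),\bar x)$ from Lemma~\ref{lem:atomic}.
\item If $j<r$, the type consists of $\tp_v(\bar x\bot)$ and the set $\{\tp_v(\bar xx):x\in A_{j+1}\cap F(v,\Theta)\}$.
\end{itemize}
The \emph{$i$-profile} of $v$ is the pair $(\tp_v(\bot^{i-1}v),\tp_v(\bot^i))$. There are constantly many profiles. They are computable in polynomial time and do not depend on $A_1,\dots,A_i$.

\begin{lemma}\label{lem:swap}
Let $v,v'\in A_i$ have the same $i$-profile and satisfy $\delta(v,v')>L$. Let $\pi$ be a path in $T$ from $v$ to $v'$ with $\delta(\pi,R)>L$, and let $\Gamma$ agree with $G$ around $N(\pi,L)$. If $x_1,\dots,x_{i-1}$ are vertices of $\Gamma$ outside $N(\{v,v'\},3\Theta)$, then
\[\Gamma\models\varphi_i(x_1,\dots,x_{i-1},v)\iff\Gamma\models\varphi_i(x_1,\dots,x_{i-1},v').\]
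\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ball}, the sets $F(v,\Theta)$ and $F(v',\Theta)$ are disjoint and nonadjacent, and they avoid $x_1,\dots,x_{i-1}$. Let $m_j=2^{r-j}\mu$. Write $\bar x_I$ for $\bar x$ with the entries outside the index set $I$ replaced by $\bot$. Call tuples $\bar x,\bar x'$ of length $j\ge i$ \emph{matched} if there are an integer $\theta\in[m_j,\Theta-m_j]$ and disjoint index sets $I,I'$ such that
\begin{itemize}
\item[(M1)] for $\ell\notin I\cup I'$ we have $x_\ell=x'_\ell$, and both its $v$-level and its $v'$-level are at least $\theta+m_j$;
\item[(M2)] $\tp_v(\bar x_I)=\tp_{v'}(\bar x'_I)$ and $\tp_{v'}(\bar x_{I'})=\tp_v(\bar x'_{I'})$, and the entries of these four tuples have level at most $\theta-m_j$.
\end{itemize}
The tuples in the statement are matched, with $\theta=\Theta/2$, $I=\{i\}$ and $I'=\emptyset$. We prove by downward induction on $j$ that matched tuples give $\varphi_j$ the same truth value.

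\emph{Induction step.} Let $j<r$ and $x\in A_{j+1}$. By symmetry it suffices to find $x'\in A_{j+1}$ such that $\bar xx$ and $\bar x'x'$ are matched. If $x$ has $v$-level at most $\theta$, then the first equality in (M2) gives an $x'\in F(v',\Theta)$ with $\tp_v(\bar x_Ix)=\tp_{v'}(\bar x'_Ix')$. Add $j+1$ to $I$ and increase $\theta$ by $m_{j+1}$. The case of $v'$-level at most $\theta$ is symmetric. In the remaining case, put $x'=x$ and decrease $\theta$ by $m_{j+1}$. Since $m_j=2m_{j+1}$, and since equal types remain equal when $\bot$ is appended, the new tuples are matched.

\emph{Base case.} Let $j=r$. Let $\gamma,\gamma'$ be the boundaries of $O=O(v,\theta)$ and $O'=O(v',\theta)$. In the rest of the proof, an entry is an entry of $\bar x$ or $\bar x'$, and deep means deep in $\Gamma$ for both tuples. Let $U$ be the union of the balls $N(x,\omega)$ over all entries $x$. By Lemma~\ref{lem:shield}, all triangles at a vertex of $N(\pi,2\Theta)\setminus U$ consist of deep points.

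We claim that $\delta(x,y)\ge\mu-1$ for every entry $x$ and every vertex $y$ of a triangle met by $\gamma$ or $\gamma'$. Consider $\gamma$. By (F1), $\delta(v,y)\in\{\theta,\theta+1\}$. If $x$ has $v$-level at least $\theta+\mu$, then $\delta(v,x)\ge\theta+\mu$, and the claim follows. Otherwise $x\in F(v,\theta-\mu)$, while $y$ lies outside this set. The connected set $N(y,\delta(x,y))$ contains both, so it meets $N(v,\theta-\mu)$ by (F1). Hence $\theta\le\delta(v,y)\le\theta-\mu+\delta(x,y)$, as required. In particular, $\gamma$, $\gamma'$ and the two collars are deep.

Each component of $T[U]$ contains an entry and has $\delta$-diameter at most $a_0$. Apply Lemma~\ref{lem:detour} with $S=V(\pi)$. The resulting discs have deep boundaries. They avoid $\gamma$ and $\gamma'$, because $3a_0<\mu-1$. Every point of $\pi$ outside them lies on an edge with an end outside $U$, and so is deep. Rerouting $\pi$ along their boundaries, we obtain a deep simple arc from $\gamma$ to $\gamma'$ whose interior avoids $O\cup O'$. Let $W$ be a disc that is a thin neighborhood of $O$, $O'$ and this arc, so that $W\setminus(O\cup O')$ is deep.

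Choose orientation-preserving homeomorphisms $\Phi,\Phi'$ from the disc $|z|\le5$ onto $W$ that coincide on $|z|\ge4$ and satisfy the following. On the unit discs around $-2$ and $2$, the map $\Phi$ is given by the charts of $O$ and $O'$, and the map $\Phi'$ by the charts of $O'$ and $O$. They exist because any two orientation-preserving embeddings of a pair of disjoint discs into the interior of a disc differ by a homeomorphism that is the identity near the boundary. Let
\[M=\{z:|z|\le5,\ |z\pm2|\ge\tfrac12\},\qquad \Sigma=\{z:|z|\le\tfrac92,\ |z\pm2|\ge\tfrac34\}.\]
The set $\Phi(M)=\Phi'(M)$ is deep. Every point of $\Sigma$ lies in the core of a $w$-shield of grid squares whose hull is contained in $M$. So Lemma~\ref{lem:redraw} allows us to superimpose $\Phi(\Lambda_0\cap M)$ on $\Gamma$ and to erase $\Gamma$ on $\Phi(\Sigma)$, preserving $P(\bar x)$. We do the same with $\Phi'$, preserving $P(\bar x')$.

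Compare the two resulting graphs, in the coordinates $\Phi$ and $\Phi'$ respectively. Outside the two unit discs they are identical, including the entries in (M1). In the disc around $-2$ they contain $(X(v,\theta),\bar x_I)$ and $(X(v',\theta),\bar x'_I)$. In the disc around $2$ they contain $(X(v',\theta),\bar x_{I'})$ and $(X(v,\theta),\bar x'_{I'})$. By (M2), each of these two pairs has equal signatures. Replacing one disc at a time shows that $P(\bar x)$ and $P(\bar x')$ are equivalent.
\end{proof}

\subsection{Clearing a Connected Set}

\begin{lemma}\label{lem:clear}
There is a constant $D\ge10(\omega+1)$, divisible by $10$, with the following property. Given an annotated plane graph $G$, a frame $T$, a root $R$, and a connected set $S\subseteq V(T)$ with $\delta(S,R)>D$, we can in polynomial time remove vertices of $N(S,D)$ from the sets $A_i$ such that
\begin{enumerate}
\item the same removal preserves the truth value of $\varphi$ in every $\Gamma$ that agrees with $G$ around $N(S,D)$, and
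\item afterwards, for $U=N(A_1\cup\dots\cup A_r,\omega)$, every component of $T[U]$ that meets $S$ has $\delta$-diameter at most $D/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ bound the number of $i$-profiles for every $i$. Put $b=rL+\omega$, $a=r^2c(2b+1)$, $\rho=a+b+1$ and $D=10\rho$.

We work in rounds $i=1,\dots,r$. In round $i$, for each $i$-profile, greedily choose vertices of $A_i\cap N(S,\rho)$ with this profile and pairwise $\delta$-distance more than $L$. Stop when there are $r$ of them or no further one can be added. Call the chosen vertices \emph{centers}. Then remove from $A_i$ every vertex of $N(S,\rho)$ at $\delta$-distance more than $L$ from these centers and from the current set $A_1\cup\dots\cup A_{i-1}$.

Let $v$ be removed in round $i$, and let $x_1\in A_1,\dots,x_{i-1}\in A_{i-1}$ be vertices of $\Gamma$. The profile of $v$ has $r$ centers, as otherwise $v$ could have been added. Each $x_\ell$ is within distance $3\Theta$ of at most one of them. So some center $v'$ of this profile is farther than $3\Theta$ from all $x_\ell$. The connected set $N(S,\rho)$ contains a path from $v$ to $v'$. By Lemma~\ref{lem:swap}, $v$ and $v'$ give $\varphi_i$ the same truth value. Since $v'$ stays in $A_i$, the round does not change the truth value of $\varphi_{i-1}(x_1,\dots,x_{i-1})$. This proves the first statement.

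By induction on $i$, every vertex left in $A_i\cap N(S,\rho-iL)$ is within distance $iL$ of a center. So $U\cap N(S,a+1)$ is covered by at most $r^2c$ balls of radius $b$, and each of its connected subsets has $\delta$-diameter at most $a$. A path in $T[U]$ that starts at $u\in S$ can therefore never reach distance $a+1$ from $u$. Hence the component of $u$ lies in $N(S,a)$ and has $\delta$-diameter at most $a\le D/10$.
\end{proof}

\section{Signatures}\label{sec:sig}

\subsection{Discs with Few Ports}

\begin{lemma}\label{lem:ports}
For $t\ge2$, annotated disc graphs with at most $t$ ports have a polynomial-time computable signature for $\varphi$ of $O(t\log t)$ bits.
\end{lemma}
\begin{proof}
With annotations viewed as colors, $\varphi$ is a CMSO sentence. By Lemma~\ref{lem:tw}, it suffices to show the following. If the disc graph $X$ has a wall of sufficiently large constant size, then we can shrink the annotations and delete an edge without changing the truth value of $\varphi$ in any context.

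As in Lemma~\ref{lem:atomic}, take a large subwall whose disc lies in the interior of the disc of $X$. Choose a frame of $X$, and let $R$ consist of its vertices on or outside the perimeter of the subwall. By planarity, a ball $B(m,b)$ that avoids $R$ meets at most $2b+1$ consecutive rows. Every other row is connected to $R$ outside the ball, so it avoids $K(m,b)$. The same holds for columns. Thus a chain of blobs of cost $D$ moves across only $O(D)$ rows and columns, and a central vertex $u$ satisfies $\delta(u,R)>D$.

Apply Lemma~\ref{lem:clear} with $S=\{u\}$. Every $X\oplus Y$ agrees with $X$ around $N(u,D)$, so $\varphi$ is preserved in all contexts. Afterwards some vertex of $N(u,D/10+1)$ lies outside $U$. Lemma~\ref{lem:shield}, applied to this vertex, gives a $(w+1)$-shield whose hull has no annotated vertex. Deleting an edge of its innermost cycle preserves $P$ on all tuples of annotated vertices.
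\end{proof}

\subsection{Discs with a Long Boundary}

Let $G$ be the input graph, with a frame $T$ and a root $R$. Let $C$ be a cycle of $T$ bounding a disc $\Delta$. Let $H\subseteq V(C)$ with $1\le|H|\le t$, where $t\ge2$, and put $S=V(C)\setminus H$. A set $Z\subseteq V(G)$ is \emph{remote} if $\delta(Z,S)>D+1$.

\begin{lemma}\label{lem:cut}
Suppose $\delta(S,R)>D$. We can assign in polynomial time a string of $O(t\log t)$ bits to each remote set $Z_1\subseteq V(G)\cap\Delta$ such that the following holds. If $Z_1$ and $Z_1'$ get the same string and $Z_2\subseteq V(G)\setminus\Delta$ is remote, then
\[G-(Z_1\cup Z_2)\models\varphi\iff G-(Z_1'\cup Z_2)\models\varphi .\]
\end{lemma}
\begin{proof}
We modify $G$ in three steps, which do not depend on the deleted set. Note that $G-Z$ agrees with $G$ around $N(S,D)$ whenever $Z$ is remote.

\emph{Step 1: clearing.} The set $S$ splits into at most $t$ paths of $C$. Apply Lemma~\ref{lem:clear} to them one after another. This preserves $\varphi$ in $G-Z$ for all remote $Z$. Annotations only shrink, so the second statement of that lemma holds for all of $S$ with the final set $U$. Let $O_1,O_2,\dots$ be the disjoint discs given by Lemma~\ref{lem:detour} with $a=D/10$.

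Call a point \emph{safe} if it lies in the core of a $w$-shield of $G$ whose hull contains no annotated vertex and no vertex of $T$ outside $N(S,D)$. Safe points form an open set. They are deep in $G-Z$ for every remote $Z$ and every tuple of annotated vertices. By Lemma~\ref{lem:shield}, all triangles at a vertex of $N(S,D/2)\setminus U$ are safe. In particular, the boundary of each $O_j$ is safe.

\emph{Step 2: moving the cycle.} In each $O_j$ choose a point that is not on $C$. Every arc of $C\cap O_j$ cuts $O_j$ into two parts. Push the arc across the part without the chosen point, until it runs just outside $O_j$ through safe points. We keep these arcs disjoint by nesting them. This is a homeomorphism of the sphere supported in slightly enlarged discs $O_j$, and we apply it to $C$ only, not to $G$. Let $C'$ be the resulting simple closed curve. Each pushed arc goes at most once around its disc, so $C'$ crosses polynomially many edges. A vertex outside $N(S,D)$ lies inside, on, or outside $C'$ exactly as it does for $C$.

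Call an edge of $C$ \emph{marked} if both ends are in $H$ and neither is in any $O_j$. Marked edges are not moved, and there are at most $t$ of them. The image of every other edge $e$ of $C$ is safe, by the following cases.
\begin{itemize}
\item If both ends of $e$ are in some $O_j$, then all of $e$ has been pushed.
\item If exactly one end is in some $O_j$, then the other lies in $N(S,D/2)\setminus U$ by Lemma~\ref{lem:detour}. So $e$ is safe, and so is its image.
\item Otherwise $e$ has an end in $S\setminus U$, and again $e$ is safe.
\end{itemize}
If no edge is marked, we mark a short segment of $C'$ that avoids $G$ or lies within one of its edges. In either case $C'$ consists of at most $t$ marked segments and at most $t$ disjoint closed safe arcs.

\emph{Step 3: slitting.} Around each safe arc draw $w$ nested cycles inside a thin safe disc. Choose these discs disjoint, and let each new cycle cross $C'$ exactly twice, in marked segments. Superimpose the cycles on $G$, and delete everything in the cores of the resulting shields. Call the result $G^\circ$.

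No edge incident with a remote set $Z$ contains a safe point, so this operation commutes with deleting $Z$. By Lemma~\ref{lem:redraw} and the definition of a shielded predicate, it preserves $P$ on all tuples of annotated vertices of $G-Z$. Hence
\[G-Z\models\varphi\iff G^\circ-Z\models\varphi\qquad\text{for every remote }Z.\]

The safe arcs no longer meet the graph. Make the crossings of $C'$ with the new cycles into vertices, and move $C'$ slightly off the edges that run along it. Then $C'$ meets $G^\circ$ in at most $(2w+1)t$ vertices and nowhere else. Let $X$ be the disc graph on the side that corresponds to $\Delta$. We assign to $Z_1$ the set $Z_1\cap V(C)$, which is a subset of $H$, together with the signature of $X-Z_1$ from Lemma~\ref{lem:ports}. The context of $X-Z_1$ in $G^\circ-(Z_1\cup Z_2)$ depends only on $Z_1\cap V(C)$ and $Z_2$. The lemma follows.
\end{proof}

\section{The Algorithm}\label{sec:alg}

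Fix a frame $T$ of the input graph and a triangle $f_0$. Put $s=2D+3$. A \emph{short disc} is a disc that is bounded by a cycle of $T$ of length at most $s$ and does not contain $f_0$. We identify such discs with their sets of triangles. There are $n^{O(1)}$ short discs.

Throughout the next two subsections, $\Delta$ is a short disc with at least two triangles. The root $R$ consists of the vertices of $T$ that are not in the interior of $\Delta$, and $\delta$ is defined with this root.

\subsection{Splitting Off Short Discs}

Suppose $\Delta$ is partitioned into short discs, called \emph{pieces}. The \emph{skeleton} is the union of their boundary cycles. Let $Q$ be the planar graph obtained from the skeleton by adding in each piece a new vertex, its \emph{hub}, adjacent to the boundary of the piece. For a vertex $x$ of $T$ in $\Delta$, let $p(x)=x$ if $x$ is on the skeleton. Otherwise let $p(x)$ be any boundary vertex of the piece containing $x$.

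\begin{lemma}\label{lem:pieces}
There are a constant $d$ and a polynomial-time algorithm that partitions $\Delta$ into at least two pieces such that the following holds. Let $Z\subseteq V(T)$, and let $Y$ consist of one vertex of $\partial\Delta$ and the vertices $p(z)$ for $z\in Z\cap\Delta$. Then every skeleton vertex $u$ with $\delta(u,Z\cup R)\le D+1$ satisfies $\dist_Q(u,Y)<d$.
\end{lemma}
\begin{proof}
Call a short disc \emph{maximal} if it is maximal among the short discs properly contained in $\Delta$. These discs cover $\Delta$. If two of them share a point, then their boundaries meet, since otherwise one would lie strictly inside the other.

We make them disjoint by a standard uncrossing argument (see, e.g., \cite{BFK}). For a set $X$ of triangles, let $e(X)$ be the number of its boundary edges. We have $e(X\setminus X')+e(X'\setminus X)\le e(X)+e(X')$. So whenever two sets of our family intersect, we can subtract one from the other without increasing its number of boundary edges. This preserves the union and decreases the total size, and it ends with a partition of $\Delta$.

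Split each set into its components in the dual graph, and take their fills in the dual graph with root $f_0$. By (F1) each fill is bounded by a cycle, and by (F3) the maximal fills partition $\Delta$. These are the pieces. Each piece is a short disc contained in a maximal disc, and each of its boundary edges lies on the boundary of some maximal disc.

In the next two paragraphs, distances are taken in the part of $T$ drawn in $\Delta$. Let $x$ lie in a maximal disc $A$. Then $x$ and $p(x)$ lie in a common maximal disc $A'$, and $p(x)\in\partial A''$ for a maximal disc $A''$. The cycle $\partial A'$ meets both $\partial A$ and $\partial A''$, so $p(x)$ has distance at most $s$ from $\partial A$. Consequently,
\begin{equation}\label{eq:lip}
\dist(p(x),p(y))\le3s\quad\text{if $x,y$ lie in a common short disc properly contained in $\Delta$.}
\end{equation}
This applies in particular to the ends of an edge.

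Now let $x\in K(m,b)\setminus B(m,b)$ with $b\le D+1$. Take a breadth-first search tree of $T$ rooted at $m$. The other edges form a spanning tree of the dual graph. Consider its path from a triangle at $x$ to $f_0$. One of the edges that this path crosses has both ends in $B(m,b)$, as otherwise their ends would give a walk from $x$ to $R$ avoiding the ball. The fundamental cycle of this edge lies in $B(m,b)$, has length at most $2b+1\le s$, and encloses $x$. So \eqref{eq:lip} gives $\dist(p(x),p(m))\le3s(b+1)$ for all $x\in K(m,b)$.

Follow a chain of cost at most $D+1$ from $u$ until it first meets $Z\cup R$. It stays in $\Delta$ and ends in $Z\cap\Delta$ or on $\partial\Delta$. By the bounds above, $u$ is at bounded distance from $Y$. Finally, a path in $\Delta$ between skeleton vertices yields a path in $Q$ of at most twice the length, by going through hubs.
\end{proof}

\subsection{A Hierarchy of Discs}

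A \emph{hierarchy} is a rooted binary tree of discs. Its root is $\Delta$, its leaves are the pieces, and each inner disc is split into its two children by a path of the skeleton. The next lemma turns a tree decomposition into a hierarchy. It resembles the passage to bond carvings in \cite{ST}, but it must work without knowing which vertices are to be counted.

\begin{lemma}\label{lem:hier}
We can sample in polynomial time a hierarchy and a set $\Omega$ of skeleton vertices such that the boundary of every disc in the hierarchy has $O(k\log k)$ vertices outside $\Omega$, and the following holds for every $Z\subseteq V(G)$ with $|Z|\le k$. Call a skeleton vertex $u$ \emph{hot} if $\delta(u,Z\cup R)\le D+1$. With probability at least $2^{-O(\sqrt k\log^2k)}n^{-O(1)}$, no vertex of $\Omega$ is hot and every boundary in the hierarchy has $O(\sqrt k\log^6k)$ hot vertices.
\end{lemma}
\begin{proof}
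Apply Theorem~\ref{thm:mpp} to $Q$ with parameters $k+1$ and $d$. Let $\beta(y)$ denote the bag of a node $y$. Let $\Omega$ consist of the skeleton vertices that are outside $Q'$ or have a neighbor outside $Q'$. Let $W_y$ consist of $\Omega$, the vertices of $\partial\Delta$, and the skeleton vertices that are in $\beta(y)$ or adjacent to a hub in $\beta(y)$. Then $|W_y\setminus\Omega|=O(k\log k)$.

Let $Y$ be as in Lemma~\ref{lem:pieces}, and suppose that the event of Theorem~\ref{thm:mpp} occurs for $Y$. Hot vertices and their neighbors are within distance $d$ of $Y$. So no vertex of $\Omega$ is hot, and each $W_y$ has $O(\sqrt k\log^6k)$ hot vertices. It therefore suffices to build a hierarchy in which every boundary lies in some $W_y$.

For each skeleton vertex $v$, the nodes $y$ with $v\in W_y$ form a subtree. For each piece $\Pi$ we can fix a node $y(\Pi)$ with $V(\partial\Pi)\subseteq W_{y(\Pi)}$. Take a node containing the hub of $\Pi$, or any node if the hub is not in $Q'$.

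Let $\Delta'$ be a disc made of at least two pieces whose boundary $C$ lies in some $W_x$. This holds for $\Delta$. Choose a piece $\Pi\subseteq\Delta'$ with an edge $e$ on $C$. Among the nodes $x$ with $V(C)\subseteq W_x$, choose one closest to $y(\Pi)$. We find a skeleton cycle $C^*\neq C$ in $\Delta'$ through $e$ such that all its edges outside $C$ have both ends in $W_x$.

If $x=y(\Pi)$, take $C^*=\partial\Pi$. Otherwise let $x'$ be the next node towards $y(\Pi)$. Color a piece $\Pi'\subseteq\Delta'$ red if $y(\Pi')$ is on the $x'$-side of the tree edge $xx'$. The boundary $E$ of the red region has even degrees and contains $e$, so it contains a cycle $C^*$ through $e$. Some vertex of $C$ is missing from $W_{x'}$. No piece at this vertex is red, so $C^*\ne C$. An edge of $E$ outside $C$ lies between a red and a non-red piece of $\Delta'$, so its ends are in $W_x$ by the subtree property.

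The cycle $C^*$ shares at least two vertices with $C$ and differs from it. So it contains a path through the interior of $\Delta'$ between two distinct vertices of $C$. This path splits $\Delta'$ into two discs whose boundaries lie in $W_x$. We continue with each of them.
\end{proof}

\subsection{Dynamic Programming}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace the weight $c_i$ of the $i$-th vertex by $2^nc_i+2^{i-1}$. This refines the order of sets by weight and gives distinct sets distinct weights. Suppose that there is a solution, and let $Z^*$ be the lightest one. A \emph{candidate} for a disc is a set of at most $k$ deletable vertices in it.

\emph{Pruning.} Let $\mathcal G$ be a family of candidates for a disc $\Delta'$ with boundary $C$. Let $H\subseteq V(C)$ and $t$ satisfy the hypothesis of Lemma~\ref{lem:cut}. To \emph{prune $\mathcal G$ with $H$}, discard the sets that are not remote, and keep only the lightest set for each size and each string of Lemma~\ref{lem:cut}. At most $(k+1)2^{O(t\log t)}$ sets remain.

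If $Z^*$ is remote and $Z^*\cap\Delta'\in\mathcal G$, then $Z^*\cap\Delta'$ survives. Otherwise it would have lost to a lighter set $Z_1$ of the same size and string, and $Z_1\cup(Z^*\setminus\Delta')$ would be a solution lighter than $Z^*$. Thus $Z^*$ itself is retained in every correct pruning, and the choices of $H$ at different discs need not be coordinated.

\emph{The tables.} We process the short discs $\Delta$ by increasing number of triangles. For each we compute a family $\mathcal F(\Delta)$ of $O(k)$ candidates that is meant to contain $Z^*\cap\Delta$. For a single triangle we take all candidates. For a larger disc we compute the pieces of Lemma~\ref{lem:pieces}, whose families are already known. We then sample a hierarchy by Lemma~\ref{lem:hier} and process it bottom-up.

Let $t=O(\sqrt k\log^6k)$ exceed the bound on hot vertices in that lemma. At an inner disc $\Delta'$ with boundary $C$, let $\mathcal G$ contain all unions of size at most $k$ of one candidate from each child. Consider every set $H$ that consists of one fixed vertex of $C$ and at most $t-1$ vertices of $V(C)\setminus\Omega$, and that satisfies $\delta(V(C)\setminus H,R)>D$. Prune $\mathcal G$ with each such $H$, and let the family of $\Delta'$ be the union of the results. There are $k^{O(t)}$ choices of $H$. So every family has size $2^{O(t\log k)}$, and one hierarchy is processed in time $2^{O(t\log k)}n^{O(1)}$.

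Suppose that the families of the pieces are correct and that the sample succeeds for $Z^*$. At each inner disc, one choice of $H$ consists of the fixed vertex and all hot vertices of $C$. For this choice $\delta(V(C)\setminus H,Z^*\cup R)>D+1$, so the hypothesis of Lemma~\ref{lem:cut} holds and $Z^*$ is remote. By induction along the hierarchy, $Z^*\cap\Delta$ belongs to the family at the root.

We repeat this with $2^{O(\sqrt k\log^2k)}n^{O(1)}$ independent samples and take the union of the families at the root. We prune the union with $H=V(\partial\Delta)$. Here $S$ is empty, so every set is remote, and $|H|\le s$. The result is $\mathcal F(\Delta)$, and it has size $O(k)$.

\emph{The answer.} With enough samples, a union bound shows that with probability at least $1-2^{-n}$, every short disc has a successful sample. Then $Z^*\cap\Delta\in\mathcal F(\Delta)$ for all short discs $\Delta$. The disc formed by all triangles other than $f_0$ is short and contains every vertex. We evaluate $\varphi$ on $G-Z$ for each $Z$ in its family and return the lightest valid set, if there is one. The total running time is
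\[2^{O(\sqrt k\log^2k)}\cdot2^{O(t\log k)}\cdot n^{O(1)}=2^{O(\sqrt k\log^7k)}\cdot n^{O(1)}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{RCD} S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, D.~Marx, P.~Misra, D.~Neuen, S.~Saurabh, P.~Tale, J.~Xue. Robust contraction decomposition for minor-free graphs and its applications. arXiv:2412.04145.
\bibitem{BLLSX} S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, J.~Xue. Subexponential parameterized algorithms for cut and cycle hitting problems on $H$-minor-free graphs. SODA 2022.
\bibitem{BFK} N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, R.~Schwartz. Min-max graph partitioning and small set expansion. \emph{SIAM J. Comput.} 43, 2014.
\bibitem{BST} J.~Baste, I.~Sau, D.~M.~Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. arXiv:1907.04442.
\bibitem{CE} B.~Courcelle, J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
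\bibitem{DFHT} E.~D.~Demaine, F.~V.~Fomin, M.~Hajiaghayi, D.~M.~Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. \emph{J. ACM} 52, 2005.
\bibitem{FLMPPS} F.~V.~Fomin, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{Gai} H.~Gaifman. On local and non-local properties. \emph{Proceedings of the Herbrand Symposium}, 1982.
\bibitem{GSTtm} P.~A.~Golovach, G.~Stamoulis, D.~M.~Thilikos. Hitting topological minor models in planar graphs is fixed parameter tractable. arXiv:1907.02919.
\bibitem{GSTdp} P.~A.~Golovach, G.~Stamoulis, D.~M.~Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. arXiv:2211.01723.
\bibitem{LPSXZ} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, M.~Zehavi. Subexponential parameterized algorithms for hitting subgraphs. arXiv:2409.04786.
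\bibitem{MMNT} D.~Marx, P.~Misra, D.~Neuen, P.~Tale. A framework for parameterized subexponential algorithms for generalized cycle hitting problems on planar graphs. SODA 2022; arXiv:2110.15098.
\bibitem{MPP} D.~Marx, M.~Pilipczuk, M.~Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825.
\bibitem{Maz} F.~Mazoit. A single exponential bound for the redundant vertex theorem on surfaces. arXiv:1309.7820.
\bibitem{Ned} J.~Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. STOC 2020.
\bibitem{RS7} N.~Robertson, P.~D.~Seymour. Graph minors. VII. Disjoint paths on a surface. \emph{J. Combin. Theory Ser. B} 45, 1988.
\bibitem{RS11} N.~Robertson, P.~D.~Seymour. Graph minors. XI. Circuits on a surface. \emph{J. Combin. Theory Ser. B} 60, 1994.
\bibitem{RST} N.~Robertson, P.~D.~Seymour, R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62, 1994.
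\bibitem{SSSTV} N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M.~Thilikos, A.~Vigny. Model checking disjoint-paths logic on topological-minor-free graph classes. LICS 2024.
\bibitem{SSV} N.~Schirrmacher, S.~Siebertz, A.~Vigny. First-order logic with connectivity operators. \emph{ACM Trans. Comput. Log.} 24, 2023.
\bibitem{ST} P.~D.~Seymour, R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.
\end{thebibliography}
\end{document}
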